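\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\textbf{FINITE-TIME BREAKDOWN AND GENERIC NONEXISTENCE FOR A\\ NAVIER--STOKES--CAHN--HILLIARD SYSTEM WITH SURFACTANT}}
\end{center}
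\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study a diffuse-interface model for two-phase flows with surfactant, in which the Navier--Stokes equations are coupled with two fourth-order Cahn--Hilliard equations. The gradient energy of the phase field carries the factor $1-\theta\rho$, where $\rho\in(0,1)$ is the surfactant concentration. Global weak solutions are known to exist when a sixth-order term is added. We prove that without this term the model breaks down, already at $\theta=1$, where smooth states are parabolic and the energy is bounded from below. In two and three dimensions and for every $T>0$, the data that admit a finite-energy weak solution on $(0,T)$ are nowhere dense in the energy space. Thus a generic datum has no weak solution on any time interval, and smooth data that blow up in an arbitrarily short time are dense. The binary mixture may have a quartic or a Flory--Huggins potential. In a range of parameters, breakdown also occurs for ordinary diffuse interfaces in a uniform surfactant bath of any given concentration. In two dimensions, with the quartic potential, strong solutions are global for all data if and only if $\theta<1$. For $\theta=1$ the singularity is a finite-time loss of the strict separation property.
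\end{abstract}

\tableofcontents

\section{Introduction}

A surfactant collects at the interface between two fluids and lowers its tension. A classical way to describe this in a phase-field model is to let the surfactant concentration $\rho$ weaken the gradient energy of the order parameter $\phi$. On a smooth bounded domain $\Omega\subset\mathbb R^d$, $d=2,3$, this leads to free energies of the form
\begin{equation}\label{family}
\int_\Omega\Big(\frac\alpha2|\Delta\phi|^2+\frac12(1-\theta\rho)|\nabla\phi|^2+S_\phi(\phi)+\frac\beta2|\nabla\rho|^2+S_\rho(\rho)\Big)\dd x,
\end{equation}
possibly with a further polynomial coupling. Here $S_\phi$ is a double-well potential and $\theta>0$.

Let us recall how the terms in \eqref{family} arose. The gradient coupling goes back to Laradji et al.\ \cite{Lar}. Their energy is unbounded from below, and Komura and Kodama \cite{KK} introduced the term with $\alpha>0$ to correct this. Van der Sman and van der Graaf \cite{SG} kept $\alpha=\beta=0$ and confined $\rho$ to $(0,1)$ by a logarithmic entropy. Engblom et al.\ \cite{EDAT}, who work with the normalization $\theta=1$, gave strong evidence that this model is ill-posed for a large set of parameters. One of the remedies they proposed is to take $\beta>0$.

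A rigorous theory for the hydrodynamic system with $\alpha,\beta>0$ was developed by Di Primio, Grasselli and Wu \cite{DGW}. They obtained global weak solutions for $d=2,3$. For $d=2$ they also proved uniqueness, regularity, and the strict separation of $\rho$ from the pure states. They left the case $\alpha=0$ open, in particular with a Flory--Huggins potential for $\phi$. They suggested that weak solutions might exist for $\theta<1$, and observed that the diffusion becomes backward where $\theta\rho>1$. The existence theories in \cite{AGW,OGW,GOW} concern other models, in which the gradient coefficient of $\phi$ does not degenerate.

The decisive case is $\alpha=0$, $\beta>0$, $\theta=1$, and there none of the known obstructions applies. The energy is bounded from below, the coefficient $1-\rho$ is positive wherever the entropy has a finite derivative, and the system is parabolic at every smooth state. For the Cahn--Hilliard equation in two dimensions, the logarithmic entropy does keep the solution away from the pure states \cite{MZ,GGM}. One might therefore expect global solvability. We show that it fails, and that it fails for most data.

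Setting $a:=1-\theta\rho$, we consider the system of \cite{DGW} with $\alpha=0$,
\begin{equation}\label{sys}
\begin{cases}
\partial_t\uu+(\uu\cdot\nabla)\uu-\nabla\cdot(\nu(\phi,\rho)D\uu)+\nabla\pi=\mu\nabla\phi+\psi\nabla\rho,\qquad\nabla\cdot\uu=0,\\
\partial_t\phi+\uu\cdot\nabla\phi=\Delta\mu,\qquad \mu=-\nabla\cdot(a\nabla\phi)+S_\phi'(\phi),\\
\partial_t\rho+\uu\cdot\nabla\rho=\Delta\psi,\qquad \psi=-\beta\Delta\rho+S_\rho'(\rho)-\dfrac\theta2|\nabla\phi|^2,
\end{cases}
\end{equation}
in $\Omega\times(0,T)$, together with
\begin{equation}\label{bc}
\uu=\mathbf0,\quad\partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu=\partial_{\mathbf n}\rho=\partial_{\mathbf n}\psi=0\ \text{ on }\partial\Omega\times(0,T),\qquad(\uu,\phi,\rho)|_{t=0}=(\uu_0,\phi_0,\rho_0).
\end{equation}
Here $\uu$ is the velocity, $D\uu$ its symmetric gradient, $\pi$ the pressure, and $\mu,\psi$ are the chemical potentials. The total energy is $\EE=\frac12\int_\Omega|\uu|^2\dd x+\FF(\phi,\rho)$, where $\FF$ is \eqref{family} with $\alpha=0$.

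Our main result is that, for $\theta\ge1$ and all values of the remaining coefficients, the data admitting a weak solution up to a given time are nowhere dense in the energy space (Theorem \ref{th:generic}). It follows from a bound on the lifespan near sharp, saturated interfaces (Theorem \ref{th:sharp}). The singularity need not be prepared in the data: in a range of parameters, it also develops from a uniform and dilute surfactant (Theorem \ref{th:gap}). Smooth data have a local strong solution, so these are also blow-up results (Theorem \ref{th:strong}). In two dimensions we identify the singularity as complete saturation and show that the threshold $\theta=1$ is sharp (Theorem \ref{th:2d}). To our knowledge, no blow-up or nonexistence theorem was previously available for \eqref{sys}.

The mechanism is as follows. Where $a$ vanishes, $\phi$ can jump at no cost, as in the Ambrosio--Tortorelli functional \cite{AT}. A transition layer of small width $b$ then carries an excess energy of order $b$. We prove that, whatever its shape, it dissipates at a rate of at least order $1/b$. The layer can neither persist nor find the energy to broaden, and a true jump is incompatible with the term $|\nabla\phi|^2$ in $\psi$. The main difficulty is that $|\nabla\phi|^2$ and $S'_\rho(\rho)$ may both be large and cancel in that equation. We separate them with test functions that depend on $\phi$, $\rho$ and $\mu$, and conclude by De Giorgi's isoperimetric lemma.

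The results concern solutions that satisfy the energy inequality, and constant mobilities. We do not treat the degenerate surfactant mobility or the polynomial coupling used in \cite{EDAT}. In three dimensions we do not identify which quantity blows up first. It also remains open whether the evolution can be continued in a class of solutions with jumps.

\medskip
\textbf{Plan of the paper.} Section \ref{s2} contains the setting and the statements. Nonexistence is proved in Sections \ref{s3} and \ref{s4}. Strong solutions are constructed in Section \ref{s5}, and Section \ref{s6} deals with the two-dimensional case.

\section{Preliminaries and Main Results}\label{s2}

\subsection{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$, $\|\cdot\|_{-1}$ for the norm of $(H^1(\Omega))^*$, and $\overline f$ for the mean of $f$. The spaces $\mathbf H_\sigma$ and $\mathbf V_\sigma$ are the closures in $\mathbf L^2(\Omega)$ and $\mathbf H^1(\Omega)$ of the space $\mathbf C_{c,\sigma}^\infty$ of smooth, compactly supported, solenoidal fields. We set $H^3_N=\{f\in H^3(\Omega):\partial_{\mathbf n}f=0\}$. The weak Neumann Laplacian $A_N:H^1(\Omega)\to(H^1(\Omega))^*$ is defined by $\langle A_Nf,z\rangle=(\nabla f,\nabla z)$.

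We use Korn's inequality in the form $\|\uu\|_{\mathbf H^1}\le C\|D\uu\|$ on $\mathbf V_\sigma$. Since $H^1(\Omega)$ is compactly embedded in $L^4(\Omega)$, for $f\in H^1(\Omega)$ and $\kappa>0$ we have
\begin{equation}\label{interp}
\|f\|^2\le\|f\|_{-1}\|f\|_{H^1},\qquad\|f\|_{L^4}\le\kappa\|\nabla f\|+C_\kappa\|f\|_{-1}.
\end{equation}
For a bounded Lipschitz domain $B$, we denote by $P_B$ the best constant in the inequality $\|f-f_B\|_{L^1(B)}\le P_B\|\nabla f\|_{L^1(B)}$, where $f_B$ is the mean over $B$. The positive constants $c,C$ may change from line to line.

\subsection{Main results}

The following assumptions are in force throughout.
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item $\nu\in C^2(\mathbb R^2)$ and $0<\nu_*\le\nu\le\nu^*$.
\item Either $J=\mathbb R$ and $S_\phi(s)=\frac14(s^2-1)^2$, or $J=(-1,1)$ and
\[
S_\phi(s)=\frac\vartheta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{\vartheta_0}2s^2+\mathrm{const},\qquad0<\vartheta<\vartheta_0,
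\]
with the constant chosen so that $\min S_\phi=0$. We denote the two minimizers by $\pm s_*$, with $s_*>0$.
\item $S_\rho(s)=\frac{\theta_1}2[s\ln s+(1-s)\ln(1-s)]+\frac{\theta_2}2s(1-s)$, with $\theta_1>0$ and $\theta_2\in\mathbb R$.
\item $\beta>0$ and $\theta>0$. We set $\rho^\sharp=\min\{1,1/\theta\}$.
\end{enumerate}
Both potentials have second derivatives bounded from below. Moreover, if $a\geq0$, a bound on $\EE$ gives a bound on $\|\uu\|+\|\phi\|_{L^4}+\|\sqrt a\nabla\phi\|+\|\rho\|_{H^1}$.

\begin{definition}
A datum $(\uu_0,\phi_0,\rho_0)$ is \emph{regular} if $\uu_0\in\mathbf C^\infty_{c,\sigma}$, $\phi_0,\rho_0\in C^\infty(\overline\Omega)$, $\partial_{\mathbf n}\phi_0=\partial_{\mathbf n}\rho_0=0$, and $\phi_0\in J$, $0<\rho_0<\rho^\sharp$ on $\overline\Omega$. We identify it with $w_0=(\uu_0,\phi_0,\sqrt{1-\theta\rho_0}\,\nabla\phi_0,\rho_0)$. The \emph{energy space} $\XX$ is the closure of the regular data in $\mathbf L^2(\Omega)\times L^4(\Omega)\times\mathbf L^2(\Omega)\times H^1(\Omega)$.
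\end{definition}

Thus $\XX$ is a complete metric space, and $\EE$ extends continuously to it. Smoothing with the Neumann heat semigroup shows that $\XX$ contains every datum in $\mathbf H_\sigma\times H^1(\Omega)\times H^1(\Omega)$ with $\phi_0\in J$ and $0<\rho_0<\rho^\sharp$ almost everywhere.

\begin{definition}\label{def:weak}
Let $w_0\in\XX$. A \emph{weak solution} to \eqref{sys}--\eqref{bc} on $(0,T)$ is a quintuplet $(\uu,\phi,\rho,\mu,\psi)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\uu\in L^\infty(0,T;\mathbf H_\sigma)\cap L^2(0,T;\mathbf V_\sigma)$ and $\phi,\rho,\mu,\psi\in L^2(0,T;H^1(\Omega))$;
\item $\phi\in J$, $0<\rho<1$ and $a\ge0$ almost everywhere, and $S_\phi'(\phi),S_\rho'(\rho)\in L^1(\Omega\times(0,T))$;
\item for a.a.\ $t\in(0,T)$, all $\vv\in\mathbf C^\infty_{c,\sigma}$ and all $z\in C^1(\overline\Omega)$,
\begin{align}
&(\uu(t)-\uu_0,\vv)=\int_0^t\big[(\uu\otimes\uu,\nabla\vv)-(\nu D\uu,D\vv)-(\phi\nabla\mu+\rho\nabla\psi,\vv)\big]\dd s,\label{wu}\\
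&(\phi(t)-\phi_0,z)=\int_0^t(\phi\uu-\nabla\mu,\nabla z)\dd s,\qquad(\rho(t)-\rho_0,z)=\int_0^t(\rho\uu-\nabla\psi,\nabla z)\dd s,\label{wc}\\
&(\mu,z)=(a\nabla\phi,\nabla z)+\int_\Omega S_\phi'(\phi)z\dd x,\label{M}\\
&(\psi,z)=\beta(\nabla\rho,\nabla z)+\int_\Omega\Big(S_\rho'(\rho)-\frac\theta2|\nabla\phi|^2\Big)z\dd x;\label{P}
\end{align}
\item with $\DD:=\|\nabla\mu\|^2+\|\nabla\psi\|^2$, for a.a.\ $t\in(0,T)$,
\begin{equation}\label{EI}
\EE(\uu(t),\phi(t),\rho(t))+\int_0^t\big(\|\sqrt\nu D\uu\|^2+\DD\big)\dd s\le\EE(w_0).
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
The regularity required of $\phi$ is just what is needed for $|\nabla\phi|^2$ to be integrable in \eqref{P}. The condition $a\ge0$ is automatic if $\theta\le1$. For $\theta>1$ it excludes the backward parabolic region, where the energy is unbounded from below. In that case our theorems say that no solution can stay out of this region.
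\end{remark}

\begin{theorem}[Generic nonexistence]\label{th:generic}
Let $\theta\ge1$ and $d\in\{2,3\}$. For every $T>0$ there is an open dense set $\mathcal O_T\subset\XX$ such that no datum in $\mathcal O_T$ has a weak solution on $(0,T)$. In particular, the data having a weak solution on some time interval form a meagre subset of $\XX$.
\end{theorem}

The sets $\mathcal O_T$ are unions of neighbourhoods of the following states.

\begin{definition}\label{def:sharp}
Let $\theta\ge1$. Let $\Omega_+\Subset\Omega$ be a nonempty smooth open set, $\Gamma=\partial\Omega_+$, and let $d_\Gamma$ be the signed distance to $\Gamma$, positive in $\Omega_+$. A \emph{sharp state} is a quadruple $w_*=(\uu_*,\phi_*,\sqrt{a_*}\,\bxi,\rho_*)$, with $a_*=1-\theta\rho_*$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\uu_*\in\mathbf C^\infty_{c,\sigma}$;
\item $\phi_*=\varphi+2s_*\mathbf 1_{\Omega_+}$ takes its values in a compact subset of $J$, where $\varphi\in C^\infty(\overline\Omega)$ equals $-s_*$ near $\Gamma$ and $\partial_{\mathbf n}\varphi=0$; moreover $\bxi=\nabla\varphi$;
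\item $\rho_*\in C^\infty(\overline\Omega)$, $\partial_{\mathbf n}\rho_*=0$, $\rho_*>0$, and $c\,d_\Gamma^2\le a_*\le C\,d_\Gamma^2$ on $\overline\Omega$.
\end{enumerate}
\end{definition}

So $\phi_*$ jumps from one well to the other across $\Gamma$, and $\Gamma$ is saturated with surfactant. We shall see that sharp states belong to $\XX$.

\begin{theorem}[Lifespan near a sharp state]\label{th:sharp}
Let $\theta\ge1$ and let $w_*$ be a sharp state. There exists $\varepsilon_*>0$ such that, if $0<\varepsilon\le\varepsilon_*$ and $w_0\in\XX$ satisfies
\begin{equation}\label{near}
\|\uu_0-\uu_*\|+\|\phi_0-\phi_*\|_{-1}+\|\rho_0-\rho_*\|_{-1}\le\varepsilon,\qquad\EE(w_0)\le\EE(w_*)+\varepsilon,
\end{equation}
then $w_0$ has no weak solution on $(0,\varepsilon^{5/4})$.
\end{theorem}

The perturbations used for Theorem \ref{th:generic} are small in energy, but they nearly saturate a tiny region. The next result assumes nothing of this kind. It is stated on the dilated domains $\Omega_R=R\Omega$, which corresponds to thin interfaces.

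\begin{theorem}[Breakdown without initial saturation]\label{th:gap}
Let $\theta=1$, $\theta_2=0$ and $0\le m_1<s_*$. There is $c_0>0$, depending only on $\Omega$, $S_\phi$ and $m_1$, with the following property. Let $m\in(0,1)$ and $\Lambda>0$ satisfy
\[
\gamma\Lambda^2\le c_0,\qquad\text{where }\ \gamma:=\beta+\theta_1^2(1+\beta^{-1})+\theta_1|\ln m|.
\]
Then for every sufficiently large $R$ there is $T_R<\infty$ such that no datum on $\Omega_R$ with
\[
|\overline{\phi_0}|\le m_1,\qquad\overline{\rho_0}=m,\qquad\EE(w_0)-S_\rho(m)|\Omega_R|\le\Lambda R^{d-1}
\]
has a weak solution on $(0,T_R)$.
\end{theorem}

\begin{remark}\label{rem:gap}
Take $\uu_0=\mathbf0$, $\rho_0\equiv m$, and let $\phi_0$ be a fixed smooth profile joining $-s_*$ to $s_*$ across a dilated surface $R\Gamma$. These regular data are covered, with $m_1$ and $\Lambda$ independent of $\beta,\theta_1,m$. For any $m\in(0,1)$, the condition on $\gamma$ holds if one first takes $\beta$ small and then $\theta_1$ small.
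\end{remark}

\begin{theorem}[Strong solutions and blow-up]\label{th:strong}
Let $\theta>0$. Every regular datum has a unique maximal strong solution on an interval $[0,\Tm)$. By this we mean that, for $p=16$ and all $T<\Tm$,
\begin{align*}
\uu&\in L^p(0,T;\mathbf V_\sigma)\cap W^{1,p}(0,T;\mathbf V_\sigma^*),\\
\phi,\rho&\in L^p(0,T;H^3_N)\cap W^{1,p}(0,T;(H^1(\Omega))^*)\cap C([0,T];C^1(\overline\Omega)),
\end{align*}
with $\phi\in J$ and $0<\rho<\rho^\sharp$ on $\overline\Omega\times[0,T]$. It is a weak solution on $(0,T)$, with equality in \eqref{EI}. If $\theta\ge1$, then for every $T>0$ the regular data with $\Tm\le T$ are dense in $\XX$. The regular data covered by Theorem \ref{th:gap} have $\Tm\le T_R$.
\end{theorem}

\begin{theorem}[Saturation in dimension two]\label{th:2d}
Let $d=2$ and $\theta>0$, and let $S_\phi$ be the quartic potential. If $\Tm<\infty$, then
\[
\limsup_{t\uparrow\Tm}\ \max_{\overline\Omega}\theta\rho(\cdot,t)=1.
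\]
Hence all regular data have global strong solutions if and only if $\theta<1$. For $\theta=1$, the strict separation property is lost in finite time for a dense set of regular data.
\end{theorem}

\section{Proof of Theorems \ref{th:generic} and \ref{th:sharp}}\label{s3}

In this section $\theta\ge1$, so that $a\le1-\rho$.

\subsection{The dissipation of a thin layer}

We first work at a fixed time. We call $(\phi,\rho,\mu,\psi)\in H^1(\Omega)^4$ \emph{admissible} if $\phi\in J$, $0<\rho<1$ and $a\ge0$ almost everywhere, $S_\phi'(\phi),S_\rho'(\rho)\in L^1(\Omega)$, and \eqref{M}--\eqref{P} hold. A weak solution is admissible at almost every time. Each $z\in H^1(\Omega)\cap L^\infty(\Omega)$ is the limit, in $H^1(\Omega)$ and almost everywhere, of uniformly bounded smooth functions. Hence it may be used in \eqref{M}--\eqref{P}.

Let $s_1=s_*/2$. Fix $\chi\in C^\infty(\mathbb R;[0,1])$ that is positive on $(-s_1,s_1)$ and zero elsewhere, and set
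\[
\mathsf h(s,m)=\chi(s)\tanh\big(S_\phi'(s)-m\big),\qquad h=\mathsf h(\phi,\mu),\qquad X=\|h^2\nabla\phi\|,\qquad\Sigma=\{|\phi|<s_1\}.
\]
The function $\mathsf h$, extended by zero, is smooth on $\mathbb R^2$ and has bounded first derivatives. Therefore $|h|\le\mathbf 1_\Sigma$ and $|\nabla h|\le C(|\nabla\phi|+|\nabla\mu|)$. The set $\Sigma$ is the transition layer.

\begin{lemma}\label{lem:key}
There is $C_0$, depending only on $S_\phi$, such that for every admissible quadruple and every Lipschitz domain $B\subset\Omega$,
\begin{align}
&\theta X^2\le C_0\Big((\beta+\theta_1)\|\nabla\rho\|+\theta_1\|\sqrt a\nabla\phi\|\Big)\big(X+\|\nabla\mu\|\big)+\int_\Sigma\big(|\theta_2|+2\psi^-\big)\dd x,\label{K1}\\
&-\overline\psi\int_\Omega\rho a\dd x\le\beta\|\nabla\rho\|^2+\frac12\|\sqrt a\nabla\phi\|^2-\int_\Omega\rho aS_\rho'(\rho)\dd x+\|\psi-\overline\psi\|_{L^1},\label{K2}\\
&\min_\pm\big|B\cap\{\pm\phi\ge s_1\}\big|\le C_0P_B\,|B\cap\Sigma|^{1/2}\big(X+\|\nabla\mu\|\big),\label{K3}
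\end{align}
where $\psi^-=\max\{-\psi,0\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We use the equation for $\mu$ to control the singular part of $S'_\rho(\rho)$ in the layer. Let $\ell=-\ln(1-\rho)$ and $\ell_N=\min\{\ell,N\}$. Since $a\le1-\rho$ and $\sqrt y\,|\ln y|\le1$ on $(0,1]$, we have
\[
a\ell_N\le\sqrt a,\qquad a|\nabla\ell_N|\le|\nabla\rho|.
\]
Take $z=\chi(\phi)h^3\ell_N$ in \eqref{M}, and put $r=S'_\phi(\phi)-\mu$. Because $r\tanh^3r\ge\tanh^4r$, we have $rz\ge h^4\ell_N$. Moreover,
\[
|\nabla z|\le Ch^2\ell_N\big(|\nabla\phi|+|\nabla\mu|\big)+h^2|\nabla\ell_N|.
\]
It follows that
\begin{equation}\label{log}
\int_\Omega h^4\ell_N\dd x\le-(a\nabla\phi,\nabla z)\le C\|\sqrt a\nabla\phi\|\big(X+\|\nabla\mu\|\big)+\|\nabla\rho\|X.
\end{equation}
By monotone convergence, the same bound holds for $\int_\Omega h^4\ell\dd x$.

\textbf{Step 2.} The choice $z=h^4$ in \eqref{P} gives
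\[
\frac\theta2X^2=4\beta\int_\Omega h^3\nabla\rho\cdot\nabla h\dd x+\int_\Omega h^4\big(S_\rho'(\rho)-\psi\big)\dd x.
\]
The first term is at most $C\beta\|\nabla\rho\|(X+\|\nabla\mu\|)$. In the second we use $S_\rho'(\rho)\le\frac{\theta_1}2\ell+\frac{|\theta_2|}2$ and \eqref{log}. This proves \eqref{K1}.

Next, the choice $z=\rho a$ in \eqref{P} gives
\[
(\psi,\rho a)=\beta\int_\Omega(1-2\theta\rho)|\nabla\rho|^2\dd x+\int_\Omega\rho aS_\rho'(\rho)\dd x-\frac12\int_\Omega\theta\rho\,a|\nabla\phi|^2\dd x.
\]
Since $0\le\theta\rho\le1$ and $0\le\rho a\le1$, we obtain \eqref{K2}.

\textbf{Step 3.} Let $\mathsf H(s,m)=\int_0^s\mathsf h(\sigma,m)^2\dd\sigma$. The function $S_\phi'$ is nonconstant on both $(0,s_1)$ and $(-s_1,0)$. Hence the continuous functions $m\mapsto\pm\mathsf H(\pm s_1,m)$ are positive, and they have positive limits as $|m|\to\infty$. They are therefore bounded from below by some $c_1>0$.

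Let $Z$ be the truncation of $\mathsf H(\phi,\mu)/c_1$ at the levels $\pm1$. Then $Z\in H^1(\Omega)$, and $Z=\pm1$ on $\{\pm\phi\ge s_1\}$, whatever the value of $\mu$. Consequently
\[
|\nabla Z|\le C\big(h^2|\nabla\phi|+|\nabla\mu|\big)\mathbf1_\Sigma\quad\text{a.e. in }\Omega.
\]
The left-hand side of \eqref{K3} is at most $\|Z-Z_B\|_{L^1(B)}\le P_B\|\nabla Z\|_{L^1(B)}$. The Cauchy--Schwarz inequality completes the proof. This last step is De Giorgi's argument \cite{DG}.
\end{proof}

\begin{proposition}\label{prop:layer}
For every $M>0$ and every ball $B\subset\Omega$ there is $C$ such that each admissible quadruple with $\FF(\phi,\rho)\le M$ and $M^{-1}\le\overline\rho\le\theta^{-1}-M^{-1}$ satisfies
\[
\min_\pm\big|B\cap\{\pm\phi\ge s_1\}\big|^2\le C\,|B\cap\Sigma|\,(1+\DD).
\]
\end{proposition}

\begin{proof}
We claim that $\int_\Omega\rho a\dd x\ge c>0$. Otherwise, by compactness, there would be a function $\rho\in H^1(\Omega)$ taking only the values $0$ and $1/\theta$, with mean strictly between them. This is impossible because $\Omega$ is connected.

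The quantity $\rho aS_\rho'(\rho)$ is bounded from below. Thus \eqref{K2} and Poincar\'e's inequality give $\|\psi^-\|_{L^1}\le C(1+\|\nabla\psi\|)$. Then \eqref{K1} and Young's inequality give $X^2\le C(1+\DD^{1/2})$, and we conclude by \eqref{K3}.
\end{proof}

\subsection{The energy near a sharp state}

Fix a sharp state $w_*$, and set $\FF_*=\EE(w_*)-\frac12\|\uu_*\|^2$. Choose open neighbourhoods $U_0\Subset U_1\Subset\Omega$ of $\Gamma$ such that $\varphi=-s_*$ in $U_1$. The next lemma limits the energy that can be released near $w_*$. What matters later is that the exponent $3/4$ is larger than $2/3$.

\begin{lemma}\label{lem:energy}
For every $M>0$ there is $C$ with the following property. Let $\phi,\rho\in H^1(\Omega)$ satisfy $\phi\in J$, $0\le\theta\rho\le1$ and $\FF(\phi,\rho)\le M$. Then
\[
\FF(\phi,\rho)\ge\FF_*+\int_{U_0}S_\phi(\phi)\dd x-C\delta^{3/4},\qquad\delta:=\|\phi-\phi_*\|_{-1}+\|\rho-\rho_*\|_{-1}.
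\]
\end{lemma}

\begin{proof}
Since $\FF-\int_{U_0}S_\phi(\phi)\dd x$ is bounded from below, we may assume $\delta\le1$. Also $\delta>0$, because $\phi_*\notin H^1(\Omega)$. Put $\eta=\rho-\rho_*$ and $y=\phi-\phi_*$. Then $|\eta|\le1$, and $\|\eta\|^2\le C\delta$ by \eqref{interp}.

Let $a_1=\min_{\overline\Omega\setminus U_0}a_*>0$. Choose a smooth function $g:[0,1]\to[0,1]$ with $g=0$ on $[0,a_1/4]$ and $g=1$ on $[a_1/2,1]$. On the set $N=\{x\in\Omega\setminus U_0:a(x)<a_1/2\}$ we have $\theta|\eta|\ge a_1/2$. Hence
\begin{equation}\label{bad}
|N|^{1/4}\le C\|\eta\|_{L^4},\qquad\int_N(1+|\phi|)\dd x\le C|N|^{3/4}\le C\|\eta\|_{L^4}^2.
\end{equation}

\textbf{Step 1 (surfactant).} We have $\partial_{\mathbf n}\rho_*=0$ and $S_\rho''\ge-|\theta_2|$. With $q=S_\rho'(\rho_*)$, this gives
\[
\int_\Omega\Big(\frac\beta2|\nabla\rho|^2+S_\rho(\rho)\Big)\dd x\ge\int_\Omega\Big(\frac\beta2|\nabla\rho_*|^2+S_\rho(\rho_*)\Big)\dd x+\frac\beta2\|\nabla\eta\|^2+(q,\eta)-C\delta.
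\]
If $\theta>1$, then $q$ is smooth and $|(q,\eta)|\le C\delta$. If $\theta=1$, then $q$ is the sum of $-\frac{\theta_1}2\ln a_*$ and a smooth function. For $\kappa\in(0,1]$, define $q_\kappa$ by replacing $\ln a_*$ with $\ln(a_*+\kappa^2)$. Since $a_*\ge cd_\Gamma^2$ and $|\nabla a_*|\le C|d_\Gamma|$, integration in the normal direction gives
\[
\|q_\kappa\|_{H^1}^2\le C+C\int_0^\infty\frac{s^2\dd s}{(s^2+\kappa^2)^2}\le\frac C\kappa,\qquad\|q-q_\kappa\|^2\le C\int_0^\infty\ln^2\Big(1+\frac{C\kappa^2}{s^2}\Big)\dd s\le C\kappa.
\]
Taking $\kappa=\delta^{1/2}$, we find
\[
|(q,\eta)|\le C\kappa^{-1/2}\delta+C\kappa^{1/2}\delta^{1/2}\le C\delta^{3/4}.
\]

\textbf{Step 2 (gradient energy).} The field $\bsig=a_*\bxi$ is smooth, vanishes in $U_1$, and is tangential on $\partial\Omega$. The function $G(s)=g(s)^2/(2s)$ is smooth on $[0,1]$. By Young's inequality,
\[
\frac12a|\nabla\phi|^2\ge g(a)\bsig\cdot\nabla\phi-G(a)|\bsig|^2.
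\]
On the support of $\bsig$ we have $G(a_*)=1/(2a_*)$. A second-order Taylor expansion of $G$ at $a_*$ therefore yields
\[
\int_\Omega G(a)|\bsig|^2\dd x\le\frac12\int_\Omega a_*|\bxi|^2\dd x+C\|\eta\|_{-1}+C\|\eta\|^2\le\frac12\int_\Omega a_*|\bxi|^2\dd x+C\delta.
\]
On the support of $\bsig$, both $1-g(a)$ and $g'(a)$ vanish outside $N$. Integrating by parts and using \eqref{bad}, we obtain
\begin{align*}
\int_\Omega g(a)\bsig\cdot\nabla\phi\dd x&\ge-(\phi,\nabla\cdot\bsig)-C\int_N|\phi|(1+|\nabla\eta|)\dd x\\
&\ge\int_\Omega a_*|\bxi|^2\dd x-C\delta-C\|\eta\|_{L^4}^2-C\|\eta\|_{L^4}\|\nabla\eta\|.
\end{align*}
Here we used $-(\phi_*,\nabla\cdot\bsig)=\int_\Omega a_*|\bxi|^2\dd x$, which holds because $\bsig$ vanishes near $\Gamma$. We also used $\int_N|\phi||\nabla\eta|\dd x\le\|\phi\|_{L^4}|N|^{1/4}\|\nabla\eta\|$.

\textbf{Step 3 (double well).} Since $S_\phi\ge0$, $S_\phi''$ is bounded from below, and $\phi_*$ stays in a compact subset of $J$,
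\[
S_\phi(\phi)\ge S_\phi(\phi_*)+S_\phi'(\phi_*)y-Cy\tanh y.
\]
Let $\zeta\in C^\infty(\overline\Omega;[0,1])$ vanish in $U_0$ and equal $1$ outside $U_1$. The functions $S_\phi(\phi_*)$ and $S_\phi'(\phi_*)$ vanish in $U_1$ and are smooth. Multiplying the last inequality by $\zeta$ and integrating, we get
\[
\int_\Omega S_\phi(\phi)\dd x\ge\int_{U_0}S_\phi(\phi)\dd x+\int_\Omega S_\phi(\phi_*)\dd x-C\delta-C\int_\Omega\zeta y\tanh y\dd x.
\]
Because $g(a)\le C\sqrt a$, the energy bound gives $\|\zeta g(a)\tanh y\|_{H^1}\le C$. Hence, by \eqref{bad},
\[
\int_\Omega\zeta y\tanh y\dd x\le\big(y,\zeta g(a)\tanh y\big)+\int_N|y|\dd x\le C\delta+C\|\eta\|_{L^4}^2.
\]

\textbf{Step 4.} Adding the three estimates, we arrive at
\[
\FF(\phi,\rho)\ge\FF_*+\int_{U_0}S_\phi(\phi)\dd x+\frac\beta2\|\nabla\eta\|^2-C\Big(\delta^{3/4}+\|\eta\|_{L^4}^2+\|\eta\|_{L^4}\|\nabla\eta\|\Big).
\]
By \eqref{interp}, the two terms containing $\|\eta\|_{L^4}$ contribute at most $\frac\beta2\|\nabla\eta\|^2+C\delta^2$. The lemma follows.
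\end{proof}

\subsection{The bound on the lifespan}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $\varepsilon\le1$ and $\tau=\varepsilon^{5/4}$. Suppose that a datum satisfying \eqref{near} has a weak solution on $(0,\tau)$. All constants below depend only on $w_*$, $\Omega$ and the coefficients. Set
\[
I(t)=\int_0^t\big(\nu_*\|D\uu\|^2+\DD\big)\dd s.
\]
By \eqref{EI}, the energy and $I$ are bounded. By \eqref{wc}, $\overline\rho(t)=\overline{\rho_0}$, and this number is close to $\overline{\rho_*}\in(0,1/\theta)$ for small $\varepsilon$. Thus Proposition \ref{prop:layer} and Lemma \ref{lem:energy} apply at almost every time, with a fixed $M$.

\textbf{Step 1.} The energy bound and Korn's inequality give $\|\phi\uu\|+\|\rho\uu\|+\|\uu\|^2\le C\|D\uu\|$. Let $\delta(t)$ be as in Lemma \ref{lem:energy}. From \eqref{wc} and from \eqref{wu} with $\vv=\uu_*$, we infer that
\begin{equation}\label{move}
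\delta(t)+|(\uu(t)-\uu_*,\uu_*)|\le C\varepsilon+C\big(tI(t)\big)^{1/2}.
\end{equation}
Now use $\frac12\|\uu\|^2\ge\frac12\|\uu_*\|^2+(\uu-\uu_*,\uu_*)$ and Lemma \ref{lem:energy} in \eqref{EI}. Since the right-hand side of \eqref{move} is bounded, we obtain for a.a.\ $t\in(0,\tau)$
\[
I(t)+\int_{U_0}S_\phi(\phi(t))\dd x\le C\varepsilon^{3/4}+C\big(tI(t)\big)^{3/8}\le C\tau^{3/5}+\frac12I(t).
\]
The function $I$ is continuous, and $S_\phi\ge c>0$ on $[-s_1,s_1]$. Therefore
\begin{equation}\label{small}
I(\tau)\le C\tau^{3/5},\qquad|U_0\cap\Sigma(t)|\le C\tau^{3/5},\qquad\delta(t)\le C\tau^{4/5}.
\end{equation}

\textbf{Step 2.} Fix a ball $B\subset U_0$ centred on $\Gamma$. Fix also nonzero functions $z_+\in C_c^\infty(B\cap\Omega_+;[0,1])$ and $z_-\in C_c^\infty(B\setminus\overline{\Omega_+};[0,1])$. Then
\[
s_*\int_\Omega z_\pm\dd x-C\delta(t)\le\pm(\phi(t),z_\pm)\le s_1\int_\Omega z_\pm\dd x+\|\phi(t)\|_{L^4}\big|B\cap\{\pm\phi(t)\ge s_1\}\big|^{3/4}.
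\]
If $\varepsilon$ is small, both sets $B\cap\{\pm\phi(t)\ge s_1\}$ thus have measure at least $c>0$. Proposition \ref{prop:layer} and \eqref{small} now give
\[
c\le C\tau^{3/5}\big(1+\DD(t)\big)\qquad\text{for a.a. }t\in(0,\tau).
\]
Integrating in time and using \eqref{small} again, we find $c\tau\le C\tau^{3/5}(\tau+I(\tau))\le C\tau^{6/5}$. This is false for small $\tau$, which proves the theorem.
\end{proof}

\subsection{Density of sharp states}

\begin{lemma}\label{lem:dense}
The sharp states form a dense subset of $\XX$.
\end{lemma}

\begin{proof}
We first approximate a sharp state by regular data, in the spirit of \cite{AT}. Let $\Theta\in C^\infty(\mathbb R;[-1,1])$ satisfy $\Theta(s)=\pm1$ for $\pm s\ge1$. For small $\kappa>0$, set $\rho_\kappa=(1-\kappa^2)\rho_*$. Set $\phi_\kappa=s_*\Theta(d_\Gamma/\kappa)$ where $|d_\Gamma|<\kappa$, and $\phi_\kappa=\phi_*$ elsewhere. Then $(\uu_*,\phi_\kappa,\rho_\kappa)$ is regular.

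In the layer $\{|d_\Gamma|<\kappa\}$ we have $1-\theta\rho_\kappa\le C\kappa^2$ and $|\nabla\phi_\kappa|\le C/\kappa$. Hence the integral of $(1-\theta\rho_\kappa)|\nabla\phi_\kappa|^2$ over the layer is $O(\kappa)$. The regular data therefore converge to $w_*$, and $w_*\in\XX$.

Conversely, let $w_0$ be regular, let $a_0=1-\theta\rho_0$, and fix $x_0\in\Omega$. Points have zero capacity for $d\ge2$. So, for small $r$, there are functions $\lambda_r\in C_c^\infty(B_{\sqrt r}(x_0);[0,1])$ with $\lambda_r=1$ on $B_{2r}(x_0)$ and $\|\lambda_r\|_{H^1}\to0$ as $r\to0$. Put $\uu_*=\uu_0$, $\Omega_+=B_r(x_0)$, and
\[
\varphi=(1-\lambda_r)\phi_0-\lambda_rs_*,\qquad a_*=(1-\lambda_r)a_0+\lambda_r\big(|x-x_0|^2-r^2\big)^2,\qquad\rho_*=\frac{1-a_*}\theta.
\]
This defines a sharp state. As $r\to0$, we have $\varphi\to\phi_0$ and $\rho_*\to\rho_0$ in $H^1(\Omega)$, and $\phi_*\to\phi_0$ in $L^4(\Omega)$. Also $\sqrt{a_*}\to\sqrt{a_0}$ boundedly and almost everywhere, so $\sqrt{a_*}\,\bxi\to\sqrt{a_0}\,\nabla\phi_0$ in $\mathbf L^2(\Omega)$. Thus $w_*\to w_0$ in $\XX$.
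\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic}]
For each sharp state $w_*$, choose $\varepsilon\le\min\{\varepsilon_*,T^{4/5}\}$. Since $\EE$ is continuous, the strict inequalities in \eqref{near} define an open neighbourhood of $w_*$. By Theorem \ref{th:sharp}, no datum in it has a weak solution on $(0,T)$. Let $\mathcal O_T$ be the union of these neighbourhoods. It is dense by Lemma \ref{lem:dense}. A datum that has a weak solution on some interval lies in one of the nowhere dense sets $\XX\setminus\mathcal O_{1/n}$, $n\in\mathbb N$.
\end{proof}

\section{Proof of Theorem \ref{th:gap}}\label{s4}

We apply Lemma \ref{lem:key} on $\Omega_R$. The constants $C$ and $c_1$ below depend only on $\Omega$, $S_\phi$ and $m_1$. The constants $C_R$ and $c_R$ may also depend on $R$ and on the other parameters, but not on the solution.

Set $e=\Lambda R^{d-1}$, and consider a weak solution on $(0,T)$. Its means are conserved, and $S_\rho''\ge2\theta_1$. Hence \eqref{EI} gives, for a.a.\ $t$,
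\begin{equation}\label{exc}
\frac12\|\sqrt a\nabla\phi\|^2+\frac\beta2\|\nabla\rho\|^2+\int_{\Omega_R}S_\phi(\phi)\dd x+\theta_1\|\rho-m\|^2+\int_0^t\DD\dd s\le e.
\end{equation}
In particular, $|\Sigma|\le Ce$. Since $e/|\Omega_R|\to0$ as $R\to\infty$, the averages of $\big||\phi|-s_*\big|$ and of $|\rho-m|$ over $\Omega_R$ tend to zero. This convergence is uniform with respect to $t$ and the solution. As $|\overline\phi|\le m_1<s_*$, for large $R$ we have
\begin{equation}\label{phases}
\min_\pm\big|\{\pm\phi\ge s_1\}\big|\ge c_1R^d.
\end{equation}

Next, note that $-\rho aS'_\rho(\rho)\le\frac{\theta_1}2\rho a|\ln\rho|$. The averages of $\rho a$ and $\rho a|\ln\rho|$ tend to $m(1-m)$ and $m(1-m)|\ln m|$, respectively. Dividing \eqref{K2} by $|\Omega_R|$ and using \eqref{exc}, we obtain for large $R$
\[
-\overline\psi\le\theta_1|\ln m|+C_R\DD^{1/2}.
\]
It follows that $\int_\Sigma\psi^-\dd x\le C\theta_1|\ln m|\,e+C_R\DD^{1/2}$. Inserting this and \eqref{exc} into \eqref{K1}, and applying Young's inequality, we get
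\[
\big(X+\|\nabla\mu\|\big)^2\le C\gamma e+C_R\big(\DD^{1/2}+\DD\big).
\]
Finally, we use \eqref{K3} with $B=\Omega_R$ and $P_B=RP_\Omega$. Together with \eqref{phases}, it yields
\[
c_1^2R^{2d}\le CR^2e\big(X+\|\nabla\mu\|\big)^2\le C\gamma\Lambda^2R^{2d}+C_R\big(\DD^{1/2}+\DD\big).
\]
Choose $c_0=c_1^2/(2C)$. Then $\DD(t)\ge c_R>0$ for a.a.\ $t$, and \eqref{exc} forces $T\le e/c_R$. Any $T_R>e/c_R$ has the required property.\hfill$\square$

\section{Proof of Theorem \ref{th:strong}}\label{s5}

We use the following form of the theory of quasilinear evolution equations \cite[Theorem 5.1.1, Corollary 5.1.2 and Theorem 5.2.1]{PS}. Let $Y_1\hookrightarrow Y_0$ densely, let $Y_p=(Y_0,Y_1)_{1-1/p,p}$, and let $\mathcal V\subset Y_p$ be open. Suppose that
\[
(\mathbb A,\mathbb F)\in C^1\big(\mathcal V;\mathcal L(Y_1,Y_0)\times Y_0\big),
\]
and that each $\mathbb A(v)$ has maximal $L^p$-regularity on bounded intervals. Then the problem $v'+\mathbb A(v)v=\mathbb F(v)$, $v(0)\in\mathcal V$, has a unique maximal solution in $W^{1,p}_{\rm loc}([0,\Tm);Y_0)\cap L^p_{\rm loc}([0,\Tm);Y_1)\cap C([0,\Tm);\mathcal V)$. Moreover:
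\begin{enumerate}[label=(\alph*)]
\item $v'\in L^p_{\rm loc}((0,\Tm);Y_1)$;
\item if $\Tm<\infty$, then $v(t)$ does not converge in $Y_p$ to a point of $\mathcal V$ as $t\uparrow\Tm$.
\end{enumerate}

Take $p=16$, $Y_0=\mathbf V_\sigma^*\times(H^1(\Omega))^*\times(H^1(\Omega))^*$ and $Y_1=\mathbf V_\sigma\times H^3_N\times H^3_N$. Since $3/4<1-2/p$ and $8/3<3-4/p$,
\[
Y_p\hookrightarrow\mathbf H^{3/4}(\Omega)\times H^{8/3}(\Omega)^2\hookrightarrow\mathbf L^4(\Omega)\times\big(C^1(\overline\Omega)\cap W^{2,3}(\Omega)\big)^2.
\]
Let $\mathcal V$ consist of those $v=(\uu,\phi,\rho)\in Y_p$ with $\phi\in J$ and $0<\rho<\rho^\sharp$ on $\overline\Omega$. Up to the gradient of the free energy density, $\mu\nabla\phi+\psi\nabla\rho$ equals $-\nabla\cdot\mathbf T$, where $\mathbf T=a\nabla\phi\otimes\nabla\phi+\beta\nabla\rho\otimes\nabla\rho$. So \eqref{sys}--\eqref{bc} takes the abstract form with
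\[
\mathbb A(v)\begin{pmatrix}\hat\uu\\\hat\phi\\\hat\rho\end{pmatrix}=\begin{pmatrix}(\nu(\phi,\rho)D\hat\uu,D\,\cdot\,)\\-A_N\nabla\cdot(a\nabla\hat\phi)\\-\beta A_N\Delta\hat\rho\end{pmatrix},\qquad
\mathbb F(v)=\begin{pmatrix}(\uu\otimes\uu+\mathbf T,\nabla\,\cdot\,)\\-\uu\cdot\nabla\phi-A_NS_\phi'(\phi)\\-\uu\cdot\nabla\rho-A_N\big(S_\rho'(\rho)-\frac\theta2|\nabla\phi|^2\big)\end{pmatrix}.
\]
These maps are of class $C^1$, by the embeddings above and because $H^2(\Omega)$ is an algebra.

The first component of $\mathbb A(v)$ is self-adjoint and positive in $\mathbf V_\sigma^*$, for the scalar product induced by its inverse. The second component vanishes on constants. On the zero-mean subspace of $(H^1(\Omega))^*$, with scalar product $\langle f,A_N^{-1}f'\rangle$, it is the self-adjoint operator associated with the coercive form $(a\nabla\cdot,\nabla\cdot)$. Its domain is $H^3_N$ by elliptic regularity, since $a>0$ and $a\in C^1(\overline\Omega)\cap W^{2,3}(\Omega)$. The third component is of the same type. Nonnegative self-adjoint operators in Hilbert spaces have maximal $L^p$-regularity on bounded intervals \cite{dS}. This gives the strong solution.

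By (a), the chain rule applies to $\EE$ for $t>0$. Testing the three evolution equations by $\uu$, $\mu$ and $\psi$ gives
\[
\frac{\mathrm d}{\mathrm dt}\EE+\|\sqrt\nu D\uu\|^2+\DD=0.
\]
The energy is continuous at $t=0$, so the strong solution is a weak solution on every $(0,T)$ with $T<\Tm$. Consequently, if a regular datum has no weak solution on $(0,T)$, then $\Tm\le T$. The regular data are dense in the open set $\mathcal O_T$, so the remaining assertions follow from Theorems \ref{th:generic} and \ref{th:gap}.\hfill$\square$

\section{Further Results in Two Dimensions}\label{s6}

\begin{proof}[Proof of Theorem \ref{th:2d}]
Suppose that $\Tm<\infty$ and that $a\ge\underline a>0$ on $\overline\Omega\times[0,\Tm)$. We shall contradict property (b) of Section \ref{s5}. The energy identity shows that $\|\uu\|$, $\|\phi\|_{H^1}$ and $\|\rho\|_{H^1}$ are bounded, and that $\|\nabla\uu\|^2+\DD\in L^1(0,\Tm)$. Set $K=1+\DD^{1/2}$, and let $\widehat S$ be the logarithmic part of $S_\rho$.

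\textbf{Step 1 (elliptic estimates).} From \eqref{M} we get $\|\mu\|_{-1}\le C$, and hence $\|\mu\|_{H^1}\le CK$ and $\|\mu\|\le CK^{1/2}$. We test \eqref{P} by $\rho-\overline\rho$ and use the inequality $\widehat S'(s)(s-\overline\rho)\ge c|\widehat S'(s)|-C$ (see \cite{MZ}). This gives $\|\widehat S'(\rho)\|_{L^1}\le CK$, so that $\|\psi\|_{H^1}\le CK$.

We now apply Meyers' estimate in Gr\"oger's form \cite{Gr}. It provides $q\in(2,4)$, depending only on $\underline a$ and $\Omega$, such that the Neumann operator $-\nabla\cdot(a\nabla)+1$ has a uniformly bounded inverse from $(W^{1,q'}(\Omega))^*$ to $W^{1,q}(\Omega)$. Since $W^{1,q'}(\Omega)\hookrightarrow H^{2/q}(\Omega)$, interpolation yields
\[
\|\nabla\phi\|_{L^q}\le C+C\|\mu\|_{-1}^{\frac12+\frac1q}\|\mu\|_{H^1}^{\frac12-\frac1q}\le CK^{\frac12-\frac1q}.
\]
By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{GN}
\|\nabla\phi\|_{L^4}^2\le C\|\nabla\phi\|_{L^q}^{\frac q2}\|\phi\|_{H^2}^{2-\frac q2}\le CK^{\frac{q-2}4}\|\phi\|_{H^2}^{2-\frac q2}.
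\end{equation}
Testing the equation for $\psi$ by $-\Delta\rho$ gives $\|\rho\|_{H^2}\le C(K^{1/2}+\|\nabla\phi\|_{L^4}^2)$. The same bound holds for $\|\phi\|_{H^2}$, in view of $\|\nabla\rho\|_{L^4}^2\le C\|\rho\|_{H^2}$ and
\begin{equation}\label{nondiv}
a\Delta\phi=S_\phi'(\phi)-\mu+\theta\nabla\rho\cdot\nabla\phi.
\end{equation}
Since $2-q/2<1$, we can absorb \eqref{GN} by Young's inequality and conclude that
\begin{equation}\label{H2}
\|\phi\|_{H^2}+\|\rho\|_{H^2}+\|\nabla\phi\|_{L^4}^2\le CK^{1/2}.
\end{equation}
Write the equation for $\psi$ as $-\beta\Delta\rho+\widehat S'(\rho)=F$. Testing by $|\widehat S'(\rho)|^{r-2}\widehat S'(\rho)$, we get
\begin{equation}\label{mono}
\|\widehat S'(\rho)\|_{L^r}\le\|F\|_{L^r},\qquad2\le r<\infty.
\end{equation}
By \eqref{H2}, $\|F\|_{L^4}\le CK$. Together with \eqref{nondiv}, this gives
\begin{equation}\label{W24}
\|\phi\|_{W^{2,4}}+\|\rho\|_{W^{2,4}}+\|S_\rho'(\rho)\|_{L^4}\le CK.
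\end{equation}

\textbf{Step 2 (higher-order estimate).} Property (a) allows us to test the two Cahn--Hilliard equations by $\mu_t$ and $\psi_t$. With $f=\uu\cdot\nabla\phi$ and $k=\uu\cdot\nabla\rho$, we obtain
\begin{align*}
-\frac12\frac{\mathrm d\DD}{\mathrm dt}={}&\big(a\nabla\phi_t-\theta\rho_t\nabla\phi,\nabla(\phi_t+f)\big)+\big(S_\phi''(\phi)\phi_t,\phi_t+f\big)\\
&+\beta\big(\nabla\rho_t,\nabla(\rho_t+k)\big)+\big(S_\rho''(\rho)\rho_t-\theta\nabla\phi\cdot\nabla\phi_t,\rho_t+k\big).
\end{align*}
Let $Q=\|\nabla\phi_t\|^2+\|\nabla\rho_t\|^2$. The functions $\phi_t$ and $\rho_t$ have zero mean, and $\|\phi_t\|_{-1}+\|\rho_t\|_{-1}\le CK$ by the equations and \eqref{H2}. Using \eqref{interp}, \eqref{H2}, \eqref{W24} and Ladyzhenskaya's inequality, we find
\begin{gather*}
\|\phi_t\|^2+\|\rho_t\|^2\le CKQ^{1/2},\qquad\|\rho_t\nabla\phi\|^2\le\|\nabla\phi\|_{L^4}^2\|\rho_t\|_{L^4}^2\le CKQ^{3/4},\\
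\|\nabla f\|+\|\nabla k\|+\|k\nabla\phi\|\le CK\|\nabla\uu\|.
\end{gather*}
The remaining convective terms are integrated by parts, as in \cite{AGG}:
\[
\big|(S_\phi''(\phi)\phi_t,f)+(S_\rho''(\rho)\rho_t,k)\big|=\big|(S_\phi'(\phi)\uu,\nabla\phi_t)+(S_\rho'(\rho)\uu,\nabla\rho_t)\big|\le CK\|\nabla\uu\|Q^{1/2}.
\]
Since $S_\phi''$ and $S_\rho''$ are bounded from below, Young's inequality gives
\[
\frac{\mathrm d\DD}{\mathrm dt}+cQ\le C\big(1+\DD+\|\nabla\uu\|^2\big)(1+\DD).
\]
By Gronwall's lemma, $K$ is bounded on $(\Tm/2,\Tm)$.

\textbf{Step 3 (separation).} We argue as in \cite{MZ,GGM}. On $(\Tm/2,\Tm)$, the function $F$ is bounded in $H^1(\Omega)$ by \eqref{W24}. Hence $\|F\|_{L^r}\le C\sqrt r$. By \eqref{mono}, $\exp(\lambda|\widehat S'(\rho)|)$ is bounded in $L^1(\Omega)$ for every $\lambda>0$. In particular,
\[
\int_\Omega\big(\rho^{-3}+(1-\rho)^{-3}\big)\dd x\le C.
\]
By \eqref{W24}, $\rho$ is uniformly Lipschitz in space, so it stays uniformly away from $0$ and $1$. Recalling that $a\ge\underline a$, we see that $\rho$ remains in a compact subset of $(0,\rho^\sharp)$.

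The equation for $\psi$ and \eqref{nondiv} now show that $\rho$ and $\phi$ are bounded in $H^3_N$. Their time derivatives are bounded in $(H^1(\Omega))^*$. By interpolation, $\phi(t)$ and $\rho(t)$ converge in the corresponding components of $Y_p$ as $t\uparrow\Tm$.

\textbf{Step 4 (velocity).} Near $\Tm$ the tensor $\mathbf T$ is bounded, and $\nu(\phi,\rho)$ converges uniformly to some $\tilde\nu$. Since $\|\uu\otimes\uu\|\le C\|\nabla\uu\|$, we have $\partial_t\uu\in L^2(\Tm/2,\Tm;\mathbf V^*_\sigma)$. Hence $\uu(t)$ converges in $\mathbf H_\sigma$.

Given $\kappa>0$, choose $\tilde\uu\in\mathbf C^\infty_{c,\sigma}$ and $t_1<\Tm$ such that $\|\uu(t)-\tilde\uu\|+\|\nu-\tilde\nu\|_{L^\infty}\le\kappa$ on $[t_1,\Tm)$. Ladyzhenskaya's inequality, applied to $\uu-\tilde\uu$, gives
\[
\big\|\uu\otimes\uu+\mathbf T+(\tilde\nu-\nu)D\uu\big\|\le C\kappa\|\nabla\uu\|+C_\kappa\qquad\text{on }[t_1,\Tm).
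\]
We apply maximal regularity to the Stokes operator with viscosity $\tilde\nu$ on intervals $(t_1,t)$, and fix $\kappa$ small enough to absorb the first term. Letting $t\uparrow\Tm$, we obtain $\uu\in L^p(t_1,\Tm;\mathbf V_\sigma)\cap W^{1,p}(t_1,\Tm;\mathbf V_\sigma^*)$. Thus $(\uu,\phi,\rho)(t)$ converges in $Y_p$ to a point of $\mathcal V$, which contradicts (b).

We have shown that $\Tm<\infty$ implies $\liminf_{t\uparrow\Tm}\min_{\overline\Omega}a(\cdot,t)=0$. This cannot happen for $\theta<1$, because then $a\ge1-\theta$. For $\theta\ge1$ it happens for a dense set of regular data, by Theorem \ref{th:strong}.
\end{proof}

\end{document}
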